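\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{preview}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\DefEmph}[1]{\textit{\textbf{#1}}}
\newcommand{\gA}{\mathcal{A}}
\newcommand{\gB}{\mathcal{B}}
\newcommand{\gC}{\mathcal{C}}
\newcommand{\gD}{\mathcal{D}}
\newcommand{\gQ}{\mathcal{Q}}
\newcommand{\rx}{\mathsf{rx}}
\newcommand{\refl}{\mathbf{refl}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\glue}{\mathsf{glue}}
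\newcommand{\pb}{\operatorname{\mathsf{pb}}}
\newcommand{\po}{\operatorname{\mathsf{po}}}
\newcommand{\disp}{\operatorname{\mathsf{disp}}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Ret}{\mathsf{Ret}}
\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\tr}[1]{\lVert #1\rVert}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}

\title{Unbiased lenses and fibrations of reflexive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reflexive graph lens presents a displayed reflexive graph by a family of ordinary reflexive graphs, with operations for moving between them. Sterling proved that univalent covariant and contravariant lenses are equivalent to fibrations of the same variance. His theorem does not cover the most general kind of lens that he introduced, the \emph{unbiased dependent lens}.

We introduce \textbf{unbiased fibrations}, in which the join of a fan and a co-fan is contractible although neither need be, and prove an equivalence with \emph{exact} univalent lenses that contains both cases of Sterling's theorem. It rests on a necessary and sufficient condition for a homotopy pushout to be a pullback. We then characterise the displays of all univalent unbiased lenses. When the types of displayed edges are $m$-truncated, the characterisation has $m+2$ stages, and this number is optimal for every $m$. Finally, we drop univalence of the components and obtain an equivalence that reaches \emph{every} displayed path object.
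\end{abstract}

\tableofcontents

\paragraph*{Conventions}
Our setting is the type theory of the HoTT Book~\cite{hott}, with function extensionality, pushouts, truncations, and a univalent universe $U$ closed up to equivalence under these and the usual type formers. The base reflexive graph $\gA$ is arbitrary; lenses and displayed reflexive graphs over it are $U$-small. We write $*$ for the join, $\wedge$ for the smash product, $\to_*$ for pointed maps and $\tr{-}$ for propositional truncation. Only Section~\ref{sec:optimal}, which gives counterexamples in the simplicial model, uses classical reasoning in its proofs.

\section{Introduction}

\subsection{Lenses and fibrations}

A displayed reflexive graph $\gD$ over $\gA$ assigns to each edge $p:x\approx y$ a \emph{span}: a type $u\approx^p v$ for each $u$ over $x$ and $v$ over $y$. It is a covariant fibration when every fan $\sum_v u\approx^p v$ is contractible, and a contravariant fibration when every co-fan $\sum_u u\approx^p v$ is contractible. The main result of Sterling~\cite[\S5]{sterling} is that, over any base, these are equivalent to univalent oplax covariant lenses and univalent lax contravariant lenses respectively. The former compare $u$ with $v$ by pushing $u$ forward, and the latter by pulling $v$ back.

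An unbiased dependent lens instead sends both $u$ and $v$ into a third reflexive graph $\gB(p)$, by maps $l_p$ and $r_p$, and compares them there. From now on, \emph{lens} means unbiased dependent lens. We ask which displayed reflexive graphs arise from lenses, and how much of a lens can be recovered from its display.

\subsection{Characterising exact lenses with unbiased fibrations}

For a covariant lens the fibres of $r_p$ are contractible, and for a contravariant lens those of $l_p$ are. We call a univalent lens \DefEmph{exact} when the \emph{join} of the two fibres over each vertex is contractible. Likewise, we call a displayed path object an \DefEmph{unbiased fibration} when, at each displayed edge, the join of the fan and the co-fan is contractible, and zigzags of three displayed edges over $p$ have unital composites.

\begin{preview}[See Theorem~\ref{thm:A}]
Being an unbiased fibration is a proposition. Display is an equivalence from exact univalent lenses over $\gA$ to unbiased fibrations over $\gA$, and it restricts to both of Sterling's equivalences.
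\end{preview}

\subsection{Characterising the displays of other lenses}

Without exactness, a lens is not determined by its display. There are two reasons. Vertices can be added to $\gB(p)$ away from the images of $l_p$ and $r_p$; we exclude such padding by a condition called \emph{tightness}. A lens also determines a way to compose zigzags, which we record by a sequence of operations called a \emph{coherent composition}.

\begin{preview}[See Theorems~\ref{thm:B}, \ref{thm:trunc} and~\ref{thm:optimal}]
Every univalent lens has the same display as a tight one. Tight univalent lenses are equivalent to displayed path objects with a coherent composition over each edge. If the types of displayed edges are $m$-truncated, with $m\geq-1$, then the first $m+2$ stages of a composition extend uniquely to all stages. For no $m$ do $m+1$ stages guarantee that a univalent lens with the given display exists.
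\end{preview}

Thus some displayed path objects come from no univalent lens. However, univalence of a display requires only that the \emph{diagonal} components $\gB(\rx\,x)$ be univalent. Allowing the other components to be arbitrary, we single out a class of lenses called \emph{collages}.

\begin{preview}[See Theorem~\ref{thm:C}]
Collages are equivalent to displayed reflexive graphs with unital lifts of those edges that are merely equal to a reflexivity edge. Collages with univalent diagonal components are equivalent to arbitrary displayed path objects.
\end{preview}

As with Sterling's theorem, the content lies in bases that are not univalent. Unlike his theorem, ours assume pushouts.

\subsection{Discussion of related work}

\subsubsection{Reflexive graphs}
Lenses and their displays are due to Sterling~\cite{sterling}. He builds on the reflexive graph fibrations of Rijke~\cite{rijke} and the displayed reflexive graphs of Schipp von Branitz and Buchholtz~\cite{svbb}. Our collages adapt the collage of a profunctor, and Theorem~\ref{thm:C} is analogous to B\'enabou's description of arbitrary functors by distributors~\cite{benabou}.

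\subsubsection{Pushouts that are pullbacks}
The relations that are pullbacks of cospans of sets are the difunctional relations of Riguet~\cite{riguet}; see Garner~\cite{garner} for pretoposes. Kock's pregroupoids~\cite{kock} use a ternary operation like ours. For homotopy pushouts, the generalised Blakers--Massey theorem~\cite{abfj} gives a sufficient condition for being a pullback: joins of \emph{identity types} of fans and co-fans should be contractible. That condition is not necessary (Example~\ref{ex:acyclic}). W\"arn~\cite{warn} describes the pullback of an arbitrary pushout by zigzags. Our criterion uses the acyclic types of Buchholtz, de Jong and Rijke~\cite{acyclic}, and its proof ends with a version of the Hopf construction~\cite[\S8.5]{hott}.

\subsubsection{Recognition principles}
Recognising loop spaces by a sequence of operations goes back to Stasheff~\cite{stasheff}. Rijke's join construction~\cite{join} is a precedent for handling infinitely many coherences by iterated pushouts in type theory. Section~\ref{sec:tight} applies these ideas to spans, by a construction patterned on the coequalisers in Beck's monadicity theorem.

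\subsection{The structure of this paper}
Section~\ref{sec:prelim} reduces questions about univalent lenses to questions about cospans. Section~\ref{sec:fib} treats unbiased fibrations. Section~\ref{sec:tight} treats arbitrary univalent lenses and proves the optimal bound. Section~\ref{sec:collage} treats lenses whose components need not be univalent.

\section{Lenses as families of cospans}\label{sec:prelim}

\subsection{Reflexive graphs and lenses}

We recall the definitions of~\cite{sterling}. A \DefEmph{reflexive graph} has a type $|\gA|$ of vertices, types $x\approx y$ of edges, and edges $\rx\,x:x\approx x$. These induce maps $\lfloor-\rfloor:(x=y)\to(x\approx y)$. The graph is \DefEmph{univalent}, or a \DefEmph{path object}, when these maps are equivalences; equivalently, each fan $\sum_y x\approx y$ is contractible. The \emph{discrete} path object on a type has identifications as edges.

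A \DefEmph{displayed reflexive graph} $\gD$ over $\gA$ has types $|\gD|(x)$, types $\gD_p(u,v):\equiv(u\approx^p v)$ for $p:x\approx y$, and elements $\rx\,u:\gD_{\rx\,x}(u,u)$. It is a \DefEmph{displayed path object} when each component $(|\gD|(x),\gD_{\rx\,x},\rx)$ is univalent.

\begin{definition}[Lenses and their displays]
A \DefEmph{lens} $\gB$ over $\gA$ has a reflexive graph $\gB(p)$ for each $p:x\approx y$, maps
\[
|\gB(\rx\,x)|\xrightarrow{\ l_p\ }|\gB(p)|\xleftarrow{\ r_p\ }|\gB(\rx\,y)|,
\]
and unitors $l_{\rx\,x}u\approx r_{\rx\,x}u$ and $u\approx r_{\rx\,x}u$ in $\gB(\rx\,x)$. It is \DefEmph{univalent} when every $\gB(p)$ is. Its \DefEmph{display} $\disp\gB$ has vertices $|\gB(\rx\,x)|$ over $x$, edges $l_pu\approx r_pv$ over $p$, and the first unitor as reflexivity datum.
\end{definition}

\subsection{Spans and cospans}

Fix $X,Y:U$. A \DefEmph{span} is a family $R:X\to Y\to U$, and $R\Rightarrow S$ is the type of fibrewise maps. A \DefEmph{cospan} is a type $C:U$ with maps $l:X\to C$ and $r:Y\to C$. Its pullback is the span $(\pb C)(x,y):\equiv(lx=ry)$. The pushout $\po R$ of a span has constructors $\inl$, $\inr$ and $\glue:R\Rightarrow\pb(\po R)$. There is a canonical map $\epsilon:\po(\pb C)\to C$, and by~\cite{join},
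\begin{equation}\label{eq:join}
\fib_\epsilon(w)\simeq\fib_l(w)*\fib_r(w).
\end{equation}

A \DefEmph{cocone} on $R$ is a cospan $C$ with a map $\eta_C:R\Rightarrow\pb C$, or equivalently a type $C$ with a map $\po R\to C$. Maps of cocones are maps under $\po R$. A cocone is \DefEmph{effective} when $\eta_C$ is a fibrewise equivalence. By univalence, the fibre of $\pb$ over $R$ is the type of effective cocones on $R$.

\begin{example}[Functional spans]\label{ex:functional}
Suppose that each $\sum_yR(x,y)$ is contractible. Then $\inr:Y\to\po R$ is a pushout of an equivalence, and so is an equivalence. For each $x$, the map $\glue$ therefore induces a map between contractible total spaces over $Y$. Hence $\po R$ is effective. This applies to the identity span $=_X$.
\end{example}

\subsection{Display is computed one edge at a time}

For a property $\mathcal K$ of cospans, let $\Eff_{\mathcal K}(R)$ be the type of effective cocones on $R$ that satisfy $\mathcal K$. We say that a univalent lens satisfies $\mathcal K$ when each cospan $(|\gB(p)|,l_p,r_p)$ does.

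\begin{proposition}[Fibres of display]\label{prop:edgewise}
Suppose that each identity cospan $1_V:\equiv(V,\id,\id)$ satisfies $\mathcal K$, and that each $\Eff_{\mathcal K}(=_V)$ is contractible. Consider display as a map from univalent lenses satisfying $\mathcal K$ to displayed path objects. Its fibre over $\gD$ is equivalent to $\prod_{x,y}\prod_{p:x\approx y}\Eff_{\mathcal K}(\gD_p)$.
\end{proposition}

\begin{proof}
By univalence, the path object structures on a small type form a contractible type, so we may take all components of a lens to be discrete. An identification $1_V=(C,l,r)$ consists of an equivalence $e:V\simeq C$ and homotopies $e\sim l$ and $e\sim r$. The first homotopy may be exchanged for one of type $l\sim r$. Contracting $V$ together with $e$, we see that univalent lenses are equivalent to triples
\[
V:|\gA|\to U,\qquad C_p\text{ a cospan on }Vx,Vy\text{ for }p:x\approx y,\qquad\theta_x:1_{Vx}=C_{\rx\,x}.
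\]
An identification $(=_V)=R$ is a reflexivity datum making $R$ univalent. Thus displayed path objects are equivalent to triples $(V,R,\zeta)$, with spans $R_p$ and identifications $\zeta_x:(=_{Vx})=R_{\rx\,x}$.

Display sends $(V,C,\theta)$ to $(V,\pb C,\ap_{\pb}\theta)$. To check the last entry, generalise $C_{\rx\,x}$ and use induction on $\theta_x$; both reflexivity data become $\refl$. The required fibre is therefore
\[
\sum_{s:\prod_p\Eff_{\mathcal K}(R_p)}\ \prod_x\ (1_{Vx},\zeta_x)=s(\rx\,x).
\]
The identifications on the right take place in contractible types.
\end{proof}

\begin{example}[Families of spans]\label{ex:families}
For a type $B$, let $\mathcal I_B$ have vertices $B\times\{0,1\}$, and edges $(b=b')\times(i\leq j)$ from $(b,i)$ to $(b',j)$. In the triples above, the data over edges with $i=j$ are contractible. So a displayed path object over $\mathcal I_B$ is a $B$-indexed family of spans, and a univalent lens is a family of cospans. Every example about spans thus yields an example about lenses.
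\end{example}

\section{Unbiased fibrations}\label{sec:fib}

\subsection{Exact cospans and fibrant spans}

For a span $R$, write $G_x:\equiv\sum_yR(x,y)$ for the fan and $F_y:\equiv\sum_xR(x,y)$ for the co-fan. We name their elements by their second components. An element $b:R(x,y)$ is then a base point of both $F_y$ and $G_x$.

\begin{definition}[Mal'cev operation]
A \DefEmph{Mal'cev operation} on $R$ assigns to $a:R(x',y)$, $b:R(x,y)$ and $c:R(x,y')$ an element $[a,b,c]:R(x',y')$. It comes with identifications $[a,b,b]=a$ and $[b,b,c]=c$, and an identification between these two when $a\equiv b\equiv c$.
\end{definition}

In other words, for each $b$ it extends the evident section of $(a,c)\mapsto R(x',y')$ along the wedge inclusion $F_y\vee G_x\to F_y\times G_x$. We require neither associativity nor invertibility.

\begin{definition}[Exactness and fibrancy]
A cospan is \DefEmph{exact} when $\fib_l(w)*\fib_r(w)$ is contractible for every $w$. A span is \DefEmph{fibrant} when it is equipped with a Mal'cev operation and $F_y*G_x$ is contractible for every $b:R(x,y)$. An \DefEmph{unbiased fibration} is a displayed path object $\gD$ all of whose spans $\gD_p$ are fibrant.
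\end{definition}

\begin{lemma}[Contractible joins]\label{lem:join}
Let $(F,f_0)$ and $(G,g_0)$ be pointed types with $F*G$ contractible.
\begin{enumerate}
\item For all $f:F$ and $g:G$, we merely have $f=f_0$ or $g=g_0$.
\item If a pointed type $(A,b)$ has a binary operation with two-sided unit $b$, then $F\wedge G\to_*A$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z:\equiv F\wedge G$. Its suspension $\Sigma Z\simeq F*G$ is contractible, and a type with contractible suspension is connected~\cite{acyclic}. The proposition in (1) holds on the wedge, so it descends to a family of propositions on $Z$ that holds at the base point. It therefore holds everywhere.

For (2), point $A\to A$ by the identity. Since $Z$ is connected, pointed maps from $Z$ to $A\to A$ land in the equivalences. Thus
\[
(Z\to_*(A\to A))\simeq(Z\to_*\Omega(U,A))\simeq(\Sigma Z\to_*(U,A)),
\]
which is contractible. The pointed map $a\mapsto a\cdot(-)$ followed by evaluation at $b$ is an equivalence of $A$. Hence $Z\to_*A$ is a retract of a contractible type.
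\end{proof}

In a fibrant span, part (2) applies to $(R(x,y),b)$ with the operation $[-,b,-]$.

\subsection{Translations in a fibrant span}

\begin{lemma}[Translations are equivalences]\label{lem:translate}
In a fibrant span, all the maps $[a,b,-]:R(x,y')\to R(x',y')$ and $[-,b,c]:R(x',y)\to R(x',y')$ are equivalences.
\end{lemma}

\begin{proof}
By symmetry, it suffices to show that the total map $t_{a,b}:G_x\to G_{x'}$ of $[a,b,-]$ is an equivalence. The unit law gives this when $a$ is merely equal to $b$ in $F_y$. Likewise, $[-,c,b]$ is an equivalence when $c$ is merely equal to $b$ in $G_x$.

Fix $b$. For $a:F_y$ and $c:G_x$, define
\[
\sigma(a,c):\equiv[b,a,[a,b,c]]:R(x,y'),\qquad
\delta(a,c):\equiv[\sigma(a,c),c,b]:R(x,y).
\]
The unit laws give $\alpha_a:\delta(a,b)=b$ and $\beta_c:\delta(b,c)=b$. After replacing $\beta_c$ by $\beta_c\cdot\beta_b^{-1}\cdot\alpha_b$, these agree at the base point. So $\delta$ descends to the smash product, and is constant at $b$ by Lemma~\ref{lem:join}(2).

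If $c$ lies in the connected component of $b$, the equivalence $[-,c,b]$ sends both $\sigma(a,c)$ and $c$ to $b$, whence $\sigma(a,c)=c$. Thus $t_{b,a}\circ t_{a,b}$ is homotopic to the identity on that component. Exchanging $a$ and $b$, we find that $t_{a,b}$ restricts to an equivalence from the component of $b$ in $G_x$ to the component of $a$ in $G_{x'}$.

Now consider the fibre of $t_{a,b}$ over $d:G_{x'}$. By Lemma~\ref{lem:join}(1) at $a$, either $b$ is merely equal to $a$, and we are done, or $d$ lies in the component of $a$. In the latter case, the part of the fibre lying in the component of $b$ is contractible; call its centre $z$. Let $z'$ be any point of the fibre. By Lemma~\ref{lem:join}(1) at $b$, either $z'$ lies in that part, or $a$ is merely equal to $b$. In both cases $z'$ is merely equal to $z$. So that part is the whole fibre.
\end{proof}

\begin{corollary}\label{cor:prop}
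Fibrancy of a span is a proposition.
\end{corollary}

\begin{proof}
Assume that $R$ is fibrant, and fix $b$. Mal'cev operations at $b$ are equivalent to sections of the pointed family $(a,c)\mapsto(R(x',y'),[a,b,c])$ that agree with the base section on the wedge. The equivalence $[-,b,c]$ followed by $[a,b,-]$ identifies the constant pointed family $(R(x,y),b)$ with this one. So these sections form the contractible type $F_y\wedge G_x\to_*R(x,y)$.
\end{proof}

The translations identify the families $R(-,y)$ for all $(y,c):G_x$. We need a representative of these families that does not depend on a choice of $c$. Put
\begin{gather*}
P_x:\equiv\sum_{Q:X\to U}Q(x),\qquad
\kappa:G_x\to P_x,\quad\kappa(y,c):\equiv(R(-,y),c),\\
\mathsf{Col}(x):\equiv\sum_{q:P_x}\prod_{c:G_x}q=\kappa c.
\end{gather*}
By univalence, an element of $\mathsf{Col}(x)$ consists of a family $Q_x$, a point $1_x:Q_x(x)$, and equivalences $e_c:Q_x(x')\simeq R(x',y)$ with $e_c1_x=c$ for $c:R(x,y)$.

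\begin{lemma}[Canonical representatives]\label{lem:col}
If $R$ is fibrant and $\tr{G_x}$ holds, then $\mathsf{Col}(x)$ is contractible. For any $b:R(x,y)$, it has an element with $Q_x\equiv R(-,y)$ and $e_c\equiv[-,b,c]$.
\end{lemma}

\begin{proof}
We may assume given $b:R(x,y)$. The stated element exists by Lemma~\ref{lem:translate}, and it shows that $\kappa$ is constant at $\kappa b$. Hence
\[
\mathsf{Col}(x)\simeq\sum_q(G_x\to q=\kappa b)\simeq(G_x\to_*\Omega(P_x,\kappa b)).
\]
The loop space consists of the fibrewise automorphisms of $R(-,y)$ fixing $b$. It has a pointed embedding into the type of fibrewise endomorphisms fixing $b$. These are the pointed sections of the pointed family $a\mapsto(R(x',y),a)$ over $F_y$, which the equivalences $[a,b,-]$ identify with the constant family $(R(x,y),b)$. So the inhabited type $\mathsf{Col}(x)$ embeds in $G_x\to_*(F_y\to_*R(x,y))$, which is contractible by Lemma~\ref{lem:join}(2).
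\end{proof}

\subsection{Characterisation of unbiased fibrations}

\begin{theorem}[Pushouts that are pullbacks]\label{thm:bicartesian}
The cocone $\po R$ is effective if and only if $R$ is fibrant.
\end{theorem}

\begin{proof}
Suppose that $C:\equiv\po R$ is effective. Then $R\simeq\pb C$ has the Mal'cev operation $a\cdot b^{-1}\cdot c$, whose laws follow by identification induction. Since $\epsilon\circ\po(\glue)\sim\id$, the map $\epsilon$ is an equivalence. Any $b:lx=ry$ identifies $F_y*G_x$ with $\fib_l(ry)*\fib_r(ry)$, which is contractible by~\eqref{eq:join}.

Conversely, let $R$ be fibrant and fix $x_0:X$. To show that $\glue:R(x_0,y)\to(\inl\,x_0=\inr\,y)$ is an equivalence, we may assume that its codomain is inhabited. Transport in the family of propositions $\inl\,x\mapsto\tr{G_x}$, $\inr\,y\mapsto\mathbf 1$ then gives $\tr{G_{x_0}}$. So we may assume given $a_0:R(x_0,y_0)$.

Using the centres of contraction from Lemma~\ref{lem:col}, define $K:\po R\to U$ by
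\[
K(\inl\,x):\equiv\sum_{h:\tr{G_x}}Q_x(x_0),\qquad K(\inr\,y):\equiv R(x_0,y),
\]
with transport along $\glue\,c$ given by $e_c$. Put $S:\equiv\sum_xK(\inl\,x)$. By the flattening lemma, the total space of $K$ is the pushout of
\[
S\longleftarrow\sum_{(x,q):S}G_x\xrightarrow{\ \pi\ }G_{x_0},
\qquad\pi((x,q),(y,c)):\equiv(y,e_cq).
\]
For fixed $(x,q)$, the map $\pi$ is an equivalence $G_x\to G_{x_0}$. Indeed, this claim is a proposition, so we may choose $b:G_x$ and replace the centre of $\mathsf{Col}(x)$ by the element associated to $b$. The map then becomes $t_{q,b}$.

The span above is therefore equivalent to the pair of projections from $S\times G_{x_0}$. So its pushout is $S*G_{x_0}$, and
\[
S\simeq\fib_\pi(y_0,a_0)\simeq\sum_{c:F_{y_0}}\fib_{e_c}(a_0)\simeq F_{y_0}.
\]
Hence the total space of $K$ is the contractible type $F_{y_0}*G_{x_0}$. It follows that transporting $1_{x_0}$ gives equivalences $(\inl\,x_0=w)\simeq K(w)$. These send $\glue\,c$ to $e_c1_{x_0}=c$, so $\glue$ is a section of an equivalence.
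\end{proof}

\begin{theorem}[Characterisation of unbiased fibrations]\label{thm:A}
Being an unbiased fibration is a proposition, and display is an equivalence between the following types:
\begin{enumerate}
\item exact univalent lenses over $\gA$;
\item unbiased fibrations over $\gA$.
\end{enumerate}
It restricts to the equivalences between univalent oplax covariant (resp.\ lax contravariant) lenses and covariant (resp.\ contravariant) fibrations.
\end{theorem}

\begin{proof}
The first claim follows from Corollary~\ref{cor:prop}. The structure map of an effective cocone $C$ is $\epsilon\circ\po(\eta_C)$, and $\po(\eta_C)$ is an equivalence. By~\eqref{eq:join}, $C$ is therefore exact precisely when $\po R\to C$ is an equivalence. By univalence, $\Eff_{\mathrm{exact}}(R)$ is the proposition that $\po R$ is effective. This holds for identity spans by Example~\ref{ex:functional}, and identity cospans are exact. Now apply Proposition~\ref{prop:edgewise} and Theorem~\ref{thm:bicartesian}.

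Univalent lenses in which every $r_p$ is an equivalence are exact. Contracting the pairs $(C_p,r_p)$ leaves maps $Vx\to Vy$ with unitors, that is, univalent oplax covariant lenses, with their usual displays. These displays are covariant fibrations. Conversely, Example~\ref{ex:functional} shows that a covariant fibration is an unbiased fibration whose exact lens has every $r_p$ an equivalence. The contravariant case is symmetric.
\end{proof}

\begin{example}\label{ex:acyclic}
Let $H$ be a non-contractible type with contractible suspension, such as the Higman type~\cite{acyclic}. The constant span $\mathbf 1$ from $\mathbf 2$ to $H$ is fibrant, since $\mathbf 2*H\simeq\Sigma H$. None of its fans or co-fans is contractible. It also fails the Blakers--Massey condition, since $(0=1)*(h=h')\simeq(h=h')$.

Neither half of fibrancy can be omitted. The constant span $\mathbf 1$ from $\mathbf 2$ to $\mathbf 2$ has a Mal'cev operation, but its joins are circles. The span $H$ from $\mathbf 1$ to $\mathbf 1$ has contractible joins $H*H\simeq\Sigma H\wedge H$, but its pushout is contractible and so is not effective.
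\end{example}

\section{Displays of arbitrary univalent lenses}\label{sec:tight}

\subsection{Compositions of zigzags}

Fix a span $R$. For a cocone $C$, let $\Ret(C):\equiv\sum_{\rho:\pb C\Rightarrow R}\rho\circ\eta_C=\id$. When $C\equiv\po R$, such a retraction composes each zigzag to a single edge. We next identify each zigzag with its composite, and ask for a retraction again.

\begin{construction}[Imposing a retraction]
Given $\rho:\Ret(C)$, let $C/\rho$ be the pushout of
\[
C\xleftarrow{\ \epsilon\ }\po(\pb C)\xrightarrow{\ \po(\rho)\ }\po R.
\]
We make it a cocone by composing the structure map of $C$ with the inclusion $\iota:C\to C/\rho$.
\end{construction}

\begin{definition}[Compositions]
Define types $\Comp_n(R)$ of \DefEmph{$n$-stage compositions}, and cocones $C_n(z)$ for $z:\Comp_n(R)$, by recursion:
\begin{align*}
\Comp_0(R)&:\equiv\mathbf 1,&C_0&:\equiv\po R,\\
\Comp_{n+1}(R)&:\equiv\textstyle\sum_{z:\Comp_n(R)}\Ret(C_n(z)),&C_{n+1}(z,\rho)&:\equiv C_n(z)/\rho.
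\end{align*}
The type $\Comp_\infty(R)$ of \DefEmph{coherent compositions} is the limit of this tower. An element $z$ determines retractions $\rho_n$ and maps of cocones $\iota_n:C_n\to C_{n+1}$, whose colimit we call $C_\infty(z)$. We abbreviate $\eta_{C_n}$ to $\eta_n$.
\end{definition}

\begin{lemma}[Extension along $\iota$]\label{lem:iota}
Let $\rho:\Ret(C)$.
\begin{enumerate}
\item Let $\phi:C\to E$, and regard $E$ as a cocone through $\phi$. Extensions of $\phi$ along $\iota$ are equivalent to maps $h:R\Rightarrow\pb E$ with $h\circ\rho=\ap_\phi$.
\item We have $\ap_\iota=\eta_{C/\rho}\circ\rho$.
\item Let $Z$ be a family over $C/\rho$, pulled back also to the right-hand summand $\po R$. Suppose that for all $s:Z(\inl\,x)$ and $s':Z(\inr\,y)$, restriction along $\rho_{x,y}$ is an equivalence on sections of $q\mapsto(s=^Z_{\glue\,q}s')$. Then restriction along $\iota$ is an equivalence on sections of $Z$.
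\item If $E$ in (1) is effective, the type of pairs of a retraction $\rho:\Ret(C)$ and an extension of $\phi$ to $C/\rho$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction along $\iota$ is a pullback of restriction along $\po(\rho)$. A function on the pushout of a span consists of its values on $\inl$, $\inr$ and $\glue$. Restriction along $\po(\rho)$ keeps the first two and precomposes the third with $\rho$. This proves (1) and (3).

For (2), apply (1) to the identity extension of $\iota$ to get $h\circ\rho=\ap_\iota$. Precomposing with $\eta_C$ gives $h=\eta_{C/\rho}$.

By (1), the type in (4) is $\sum_{\rho,h}(\rho\circ\eta_C=\id)\times(h\circ\rho=\ap_\phi)$. The equations imply $h=\ap_\phi\circ\eta_C=\eta_E$, so we may restrict the sum to equivalences $h$. Then $\rho$ and the second equation contract onto $h^{-1}\circ\ap_\phi$. What remains is the contractible type of equivalences $h$ with $\eta_E=h$.
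\end{proof}

\subsection{Tight cospans}

\begin{definition}[Tightness]
The \emph{overlap} of a cospan $C$ consists of the points merely in the images of both $l$ and $r$. A family $Z:C\to U$ is \emph{negligible} when it is contractible on the overlap. The cospan is \DefEmph{tight} when, for every negligible $Z$, restriction is an equivalence
\[
\prod_wZ(w)\to\prod_xZ(lx)\times\prod_yZ(ry).
\]
\end{definition}

Classically, this says that $X+Y\to C$ is an equivalence away from the overlap. Every $\po R$ is tight, because the dependent identifications required over $\glue$ form contractible types. Hence exact cospans are tight. Taking $Z(w):\equiv\tr{\fib_l(w)+\fib_r(w)}$ shows that the legs of a tight cospan are jointly surjective.

\begin{lemma}\label{lem:colimit}
For each $z:\Comp_\infty(R)$, the cocone $C_\infty(z)$ is effective and tight.
\end{lemma}

\begin{proof}
Identity types commute with sequential colimits~\cite{svdr}, so $\pb C_\infty$ is the fibrewise colimit of the $\pb C_n$ along $\ap_{\iota_n}=\eta_{n+1}\circ\rho_n$. This is a subsequence of
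\[
R\xrightarrow{\eta_0}\pb C_0\xrightarrow{\rho_0}R\xrightarrow{\eta_1}\pb C_1\xrightarrow{\rho_1}R\to\cdots.
\]
The complementary subsequence consists of identities of $R$ and has the same colimit. Thus $C_\infty$ is effective.

Let $Z$ be negligible over $C_\infty$. At every stage, the dependent identity types in Lemma~\ref{lem:iota}(3) are contractible, since any $q:R(x,y)$ puts $lx$ and $ry$ in the overlap. So restriction along each $\iota_n$, and hence along $\po R\to C_\infty$, is an equivalence on sections of $Z$. Finally, $\po R$ is tight.
\end{proof}

\begin{lemma}\label{lem:rigid}
Any map $\phi:C\to E$ of tight effective cocones is an equivalence.
\end{lemma}

\begin{proof}
We may assume that $E$ has the cocone structure induced by $\phi$. By two-out-of-three, $\ap_\phi:\pb C\Rightarrow\pb E$ is an equivalence.

We first show that $\fib_\phi$ is negligible. Suppose $\phi lx=\phi ry$, so that $lx=ry$. It suffices to show that $\ap_\phi:(lx=w)\to(\phi lx=\phi w)$ is an equivalence for all $w$. By joint surjectivity, we may take $w$ to be $ry'$ or $lx'$. The first case is known. The second reduces to it on replacing $lx$ by $ry$ and inverting identifications.

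Tightness of $E$ now gives a section $s$ of $\fib_\phi$ with $s(\phi w)=(w,\refl)$ for $w\equiv lx$ and $w\equiv ry$. The family $w\mapsto(s(\phi w)=(w,\refl))$ is negligible, so it has a section by tightness of $C$. Thus the first component of $s$ is inverse to $\phi$.
\end{proof}

\subsection{Characterisation of tight lenses}

\begin{theorem}[Characterisation of tight lenses]\label{thm:B}
Display lifts to an equivalence between the following types:
\begin{enumerate}
\item tight univalent lenses over $\gA$;
\item displayed path objects $\gD$ over $\gA$ with an element of $\prod_p\Comp_\infty(\gD_p)$.
\end{enumerate}
Every univalent lens has the same display as a tight univalent lens.
\end{theorem}

\begin{proof}
Let $E$ be any effective cocone on a span $R$, and write $\hom$ for maps of cocones. Put $T_n:\equiv\sum_{z:\Comp_n(R)}\hom(C_n(z),E)$. The type $T_0$ is contractible, and restriction $T_{n+1}\to T_n$ has contractible fibres by Lemma~\ref{lem:iota}(4). Limits of towers commute with sums. By the universal property of $C_\infty$, the type
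\begin{equation}\label{eq:contr}
\sum_{z:\Comp_\infty(R)}\hom(C_\infty(z),E)\simeq\lim_nT_n
\end{equation}
is therefore contractible. If $E$ is tight, then $\hom(C_\infty(z),E)$ is equivalent to $C_\infty(z)=E$, by Lemmas~\ref{lem:colimit} and~\ref{lem:rigid} and univalence. So $C_\infty:\Comp_\infty(R)\to\Eff_{\mathrm{tight}}(R)$ has contractible fibres.

If $\eta_n$ is an equivalence, then $\Ret(C_n)$ is contractible, and $\rho_n$, $\iota_n$ and $\eta_{n+1}$ are equivalences. Thus $\Comp_\infty(R)$ is contractible whenever $\po R$ is effective, and in particular for identity spans. Proposition~\ref{prop:edgewise} now gives the equivalence.

For an arbitrary univalent lens, the centre of~\eqref{eq:contr} gives a coherent composition on each span of its display, and hence a tight lens with that display.
\end{proof}

\begin{example}
The composition cannot be replaced by a property. For either group $\Gamma$ of order four, the cospan $\mathbf 1\to B\Gamma\leftarrow\mathbf 1$ is tight and its pullback is a four-element set. These two cospans are inequivalent.
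\end{example}

\subsection{Truncated displayed edges}

\begin{theorem}[Finitely many stages suffice]\label{thm:trunc}
If every $R(x,y)$ is an $m$-type, with $m\geq-1$, then $\Comp_\infty(R)\to\Comp_{m+2}(R)$ is an equivalence, and $\Comp_{m+2}(R)\to\Comp_{m+1}(R)$ is an embedding.
\end{theorem}

\begin{proof}
We show that $\eta_n$ is fibrewise $(n-2)$-connected for every $n$-stage composition. This is vacuous for $n=0$. Assume it for $n$, and let $\rho_n$ be a retraction. The base point $\mathbf 1\to\fib_{\rho_n}(q)$ is a pullback of $\eta_n$, so $\rho_n$ is $(n-1)$-connected \cite[Lemma~7.5.11]{hott}.

A map is $k$-connected precisely when restriction along it is an equivalence on sections of every family of $k$-types \cite[Lemma~7.5.7]{hott}. So $\iota_n$ is $n$-connected by Lemma~\ref{lem:iota}(3). Hence $\ap_{\iota_n}=\eta_{n+1}\circ\rho_n$ is $(n-1)$-connected, and so is $\eta_{n+1}$ by cancellation \cite[Lemma~7.5.6]{hott}.

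For $k\leq m$, extensions into an $m$-type along a $k$-connected map form an $(m-k-2)$-type \cite[Lemma~8.6.1]{hott}. Thus $\Ret(C_n)$ is a proposition for $n=m+1$ and is contractible for $n\geq m+2$.
\end{proof}

\begin{example}[Difunctional relations]\label{ex:difun}
If $R$ is valued in propositions, then $\Comp_\infty(R)$ is the proposition $\Ret(\po R)$. This holds precisely when $R$ is \emph{difunctional}: $R(x',y)$, $R(x,y)$ and $R(x,y')$ together imply $R(x',y')$. For necessity, retract a zigzag. For sufficiency, fix $x_0$ and transport in the family of propositions
\[
\inl\,x\mapsto\Bigl\lVert(x_0=x)+\sum_yR(x_0,y)\times R(x,y)\Bigr\rVert,\qquad\inr\,y\mapsto R(x_0,y),
\]
which difunctionality makes well defined on $\po R$.
\end{example}

\subsection{Optimality of the bound}\label{sec:optimal}

\begin{lemma}[Recognising partial compositions]\label{lem:chain}
Let $j_i:L_i\to L_{i+1}$, for $i<n$, be maps of cocones on $R$. Suppose that for each $i<n$ we have $\sigma_i:\Ret(L_i)$ through which $\ap_{j_i}:\pb L_i\Rightarrow\pb L_{i+1}$ factors. Then we can construct an element of $\Comp_n(R)$.
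\end{lemma}

\begin{proof}
We construct the stages together with maps of cocones $\phi_i:C_i\to L_i$, starting from the structure map of $L_0$. Given $\phi_i$, put $\rho_i:\equiv\sigma_i\circ\ap_{\phi_i}$, which is a retraction of $\eta_i$. Then $\ap_{j_i\circ\phi_i}$ factors through $\rho_i$, so $j_i\circ\phi_i$ extends to $C_{i+1}$ by Lemma~\ref{lem:iota}(1).
\end{proof}

\begin{theorem}[The last stage is necessary]\label{thm:optimal}
Let $m\geq-1$. In the simplicial model~\cite{kl,ls} there is a displayed path object $\gD$, with $m$-truncated types of displayed edges and an element of $\prod_p\Comp_{m+1}(\gD_p)$, that is not the display of any univalent lens. In particular, no finite number of stages suffices without a truncation hypothesis.
\end{theorem}

\begin{proof}
By Example~\ref{ex:families}, it suffices to give a suitable family of spans between sets. The remaining spans of $\gD$ are identity spans of sets, which are valued in propositions and have coherent compositions. For $m=-1$, take the relation $\leq$ on $\{0,1\}$, which is not difunctional.

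Let $m\geq0$. All cohomology has coefficients in $\ZZ/2$. We use the classical fact that, for $j\geq0$, fibrations with fibre $K(\ZZ/2,j)$ are classified by $H^{j+1}$, with a class $k$ corresponding to the family $z\mapsto(kz=0)$.

\emph{The spans.} Let $T_b$ be the fibre over $b$ of the double cover $S\to B$, where $S=S^{m+1}$ and $B=\RP^{m+1}$. Put $J_0(b)=T_b*T_b$ and $J_{i+1}(b)=J_i(b)*T_b$. Write $l,r$ for the two inclusions of $T_b$ in $J_0(b)$, and $\gamma:lx=ry$ for the generating path. We keep these names for their images in each $J_i(b)$.

The total space of $J_i$ is $M_i=S\times_{\ZZ/2}S^{i+1}$, which is an $S^{m+1}$-bundle over $\RP^{i+1}$. By the Gysin sequence
\[
H^{m+2}(M_{m+1})\to H^1(\RP^{m+2})\to H^{m+3}(\RP^{m+2})=0,
\]
some class $k$ maps to the generator of $H^1(\RP^{m+2})$. This generator is nonzero on $\RP^1$, so naturality gives $k|_{M_0}\neq0$.

Let $W(z):\equiv(kz=0)$. Since $H^{m+2}(S)=0$, there are sections $w_x:W(lx)$ and $w'_y:W(ry)$ over the two copies of $S$. For $x,y:T_b$, define
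\[
R_b(x,y):\equiv(w_x=^W_\gamma w'_y).
\]
This type is a $K(\ZZ/2,m)$, and so is $m$-truncated.

\emph{They have $m+1$ stages.} We work uniformly in $b$. Let $L_i:\equiv\sum_{z:J_i(b)}W(z)$ for $i\leq m+1$, with legs $x\mapsto(lx,w_x)$ and $y\mapsto(ry,w'_y)$. Then
\[
(\pb L_i)(x,y)\simeq\sum_{\alpha:lx=_{J_i(b)}ry}(w_x=^W_\alpha w'_y),
\]
and the inclusion of the fibre over $\gamma$ makes $L_i$ a cocone. The inclusions $j_i:L_i\to L_{i+1}$ are maps of cocones.

The map $J_i(b)\to J_{i+1}(b)$ is homotopic to the constant map at the new copy of $x$. So we have identifications $\omega_\alpha$ between the images of $\alpha$ and $\gamma$ in $J_{i+1}(b)$, as a function of $x$, $y$ and $\alpha$. Replacing $\omega_\alpha$ by $\omega_\alpha\cdot\omega_\gamma^{-1}$ arranges that $\omega_\gamma=\refl$. For $i\leq m$ the family $W$ is defined on $J_{i+1}(b)$, so we may let $\sigma_i(\alpha,q)$ be the transport of $q$ along $\omega_\alpha$. This is a retraction, and $\ap_{j_i}(\alpha,q)=(\gamma,\sigma_i(\alpha,q))$. Lemma~\ref{lem:chain} gives an element of $\prod_b\Comp_{m+1}(R_b)$.

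\emph{They are not a family of pullbacks.} As a fibration over $S\times_BS$, the family $R$ is classified by $\chi\in H^{m+1}(S\times_BS)$, where $\chi(x,y)=w_x^{-1}\cdot\ap_k\gamma\cdot w'_y$. The space $M_0$ is the pushout of $S\leftarrow S\times_BS\to S$. By this formula, its Mayer--Vietoris connecting map sends $\chi$ to $k|_{M_0}\neq0$.

Suppose that $R_b\simeq\pb E_b$ for a family of cospans $E_b$. Every $R_b(x,y)$ is merely inhabited, so both legs land in a single component of $E_b$, and we replace $E_b$ by it. Its loop space is a $K(\ZZ/2,m)$, so $E_b$ is a $K(\ZZ/2,m+1)$. Since $H^{m+2}(B)=0$, the family $E$ is trivial. Its legs are then classes $\lambda,\lambda'\in H^{m+1}(S)$, and $\chi=\mathrm{pr}_1^*\lambda-\mathrm{pr}_2^*\lambda'$. The connecting map vanishes on such classes, a contradiction.
\end{proof}

\section{Lenses with non-univalent components}\label{sec:collage}

\subsection{Normal lenses and connections}

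Call $p:x\approx y$ \DefEmph{nearly reflexive} when $(y,p)$ is merely equal to $(x,\rx\,x)$ in the fan of $x$. A proposition that holds of all reflexivity edges holds of all nearly reflexive edges.

\begin{definition}[Connection]
A \DefEmph{connection} on a displayed reflexive graph $\gD$ assigns to each nearly reflexive $p:x\approx y$ and each $u:|\gD|(x)$ a lift $\lambda_pu:\sum_v\gD_p(u,v)$, with identifications $\lambda_{\rx\,x}u=(u,\rx\,u)$.
\end{definition}

For a displayed path object these types of lifts are contractible, and hence so is the type of connections.

\begin{definition}[Normal lens]
A \DefEmph{normal lens} consists of a lens $\gC$ with discrete components, together with a reflexive graph structure $\gB(p)$ on each type $|\gC(p)|$. We regard $\gB$ as a lens by keeping $l_p$ and $r_p$ and applying $\lfloor-\rfloor$ to the unitors of $\gC$.
\end{definition}

Thus a lens is normal when its unitors come from identifications. A lens with univalent diagonal components is normal in a unique way. For any normal lens, the unitors identify the diagonal components with the components of the display. Moreover, $\lfloor-\rfloor$ defines a map $\mu:\disp\gC\to\disp\gB$ that fixes vertices and preserves reflexivity. It carries the unique connection on $\disp\gC$ to a connection on $\disp\gB$.

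\begin{definition}[Collage]
A normal lens is a \DefEmph{collage} when the following hold.
\begin{enumerate}
\item[(a)] The lens $\gC$ is exact, and $l_pu=r_pv$ implies that $p$ is nearly reflexive.
\item[(b)] For all $w,w':|\gB(p)|$, the inclusion of constant functions
\[
(w\approx w')\to\bigl(\fib_{l_p}(w)\times\fib_{r_p}(w')\to w\approx w'\bigr)
\]
is an equivalence.
\end{enumerate}
\end{definition}

Over an edge that is not nearly reflexive, the vertices of a collage are the disjoint union of its two sides, and only the edges from left to right carry information. The definition expresses this without deciding whether an edge is nearly reflexive.

\subsection{Characterisation of collages}

\begin{theorem}[Characterisation of collages]\label{thm:C}
Display is an equivalence from collages over $\gA$ to displayed reflexive graphs over $\gA$ with a connection. Consequently:
\begin{enumerate}
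\item a displayed reflexive graph is the display of a normal lens if and only if it has a connection;
\item collages with univalent diagonal components are equivalent to displayed path objects.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Vertices.} Suppose that all displayed edges of a displayed path object $\gQ$ lie over nearly reflexive edges. Then $\gQ$ is an unbiased fibration: fibrancy is imposed at each displayed edge, and it is a proposition that holds for $\gQ_{\rx\,x}$. By Theorem~\ref{thm:A}, the lenses $\gC$ satisfying (a) are equivalent to such $\gQ$.

For these lenses, $l_p$ and $r_p$ are embeddings. Indeed, suppose that $\fib_{l_p}(w)$ has a point. Any point of $\fib_{r_p}(w)$ then makes $p$ nearly reflexive, so that $l_p$ is an equivalence and $\fib_{l_p}(w)$ is contractible. Join recursion therefore exhibits $\fib_{l_p}(w)$ as a retract of the contractible type $\fib_{l_p}(w)*\fib_{r_p}(w)$. The argument for $r_p$ is symmetric.

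\emph{Edges.} As $l_p\times r_p$ is an embedding, restriction along it is an equivalence from edge families satisfying (b) to arbitrary spans $\gD_p$. Its inverse is
\[
(w\approx w'):\equiv\prod_{u,v}(l_pu=w)\to(r_pv=w')\to\gD_p(u,v).
\]
This family satisfies (b) and restricts to $\gD_p$ because the fibres of $l_p\times r_p$ are propositions; the other round trip is (b) itself. Contracting $w$ shows that a reflexivity datum for this family is a map $\mu_p:\gQ_p\Rightarrow\gD_p$. By identification induction, this is the map induced by $\lfloor-\rfloor$. So collages are equivalent to triples $(\gQ,(\gD_p)_p,\mu)$.

\emph{Lifts.} The span $\gQ_p$ is determined by its values under the assumption that $p$ is nearly reflexive, and under that assumption its fans are contractible. So $\gQ$ amounts to a family $V$, maps $\tau_p:Vx\to Vy$ for nearly reflexive $p$, and identifications $\nu_u:\tau_{\rx\,x}u=u$. Here $\gQ_p(u,v)$ says that $p$ is nearly reflexive and $\tau_pu=v$, and $\nu$ is the reflexivity datum. The map $\mu$ then amounts to elements of $\gD_p(u,\tau_pu)$, which combine with $\tau$ to give lifts $\lambda_pu$.

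Finally, $\nu_u$ is equivalent to the pair of an element $\rx\,u:\gD_{\rx\,x}(u,u)$ and an identification $\lambda_{\rx\,x}u=(u,\rx\,u)$. Under this equivalence $\rx\,u$ is $\mu(\nu_u)$, the reflexivity datum of the display. This proves the main claim.

Statement (1) follows because the display of every normal lens has a connection. Statement (2) follows because a displayed path object has a contractible type of connections, and the diagonal components of a collage are those of its display.
\end{proof}

We have not characterised the displays of non-normal lenses over every base. We can, however, determine the bases over which there is no obstruction at all.

\begin{corollary}[Bases over which every displayed graph comes from a lens]
For a $U$-small reflexive graph $\gA$, the following are equivalent:
\begin{enumerate}
\item every displayed reflexive graph over $\gA$ is the display of a lens, normal or not;
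\item for every $x$, the loop space of the fan $\sum_yx\approx y$ at $(x,\rx\,x)$ is contractible.
\end{enumerate}
In particular, (1) holds when $\gA$ is univalent, and when its types of vertices and edges are sets.
\end{corollary}

\begin{proof}
Assume (2). Then $(x,\rx\,x)=(y,p)$ is a proposition, so each nearly reflexive edge comes with such an identification. Transporting $(u,\rx\,u)$ along it defines a connection on any $\gD$, and Theorem~\ref{thm:C} applies.

Assume (1). Define $|\gD|(x):\equiv\mathbf 1$ and $\gD_p(u,v):\equiv((x,\rx\,x)=(y,p))$, with reflexivity datum $\refl$, and suppose that $\gD=\disp\gB$. Each $|\gB(\rx\,x)|$ is contractible, and hence so is $|\gB(p)|$ for nearly reflexive $p$. For such $p$ we obtain an identification $l_pu=r_pv$, and so an edge of $\gD_p$. Thus we have a function assigning to each point of the component of $(x,\rx\,x)$ an identification with $(x,\rx\,x)$. That component is therefore contractible, which gives (2).
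\end{proof}

\begin{thebibliography}{99}
\bibitem{abfj} M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal. A generalized Blakers--Massey theorem. \emph{Journal of Topology} 13, 2020.
\bibitem{benabou} J.~B\'enabou. \emph{Distributors at work}. Lecture notes, TU Darmstadt, 2000.
\bibitem{acyclic} U.~Buchholtz, T.~de Jong and E.~Rijke. Epimorphisms and acyclic types in univalent foundations. \emph{Journal of Symbolic Logic}, 2025.
\bibitem{garner} R.~Garner. Remarks on exactness notions pertaining to pushouts. arXiv:1201.0805, 2012.
\bibitem{kl} K.~Kapulkin and P.~L.~Lumsdaine. The simplicial model of univalent foundations (after Voevodsky). \emph{Journal of the European Mathematical Society} 23, 2021.
\bibitem{kock} A.~Kock. Generalized fibre bundles. In \emph{Categorical Algebra and its Applications}, Lecture Notes in Mathematics 1348, 1988.
\bibitem{ls} P.~L.~Lumsdaine and M.~Shulman. Semantics of higher inductive types. \emph{Mathematical Proceedings of the Cambridge Philosophical Society} 169, 2020.
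\bibitem{riguet} J.~Riguet. Relations binaires, fermetures, correspondances de Galois. \emph{Bulletin de la Soci\'et\'e Math\'ematique de France} 76, 1948.
\bibitem{join} E.~Rijke. The join construction. arXiv:1701.07538, 2017.
\bibitem{rijke} E.~Rijke. \emph{Classifying Types}. PhD thesis, Carnegie Mellon University. arXiv:1906.09435, 2019.
\bibitem{svbb} J.~Schipp von Branitz and U.~Buchholtz. Using displayed univalent graphs to formalize higher groups in univalent foundations. Preprint, 2021.
\bibitem{svdr} K.~Sojakova, F.~van Doorn and E.~Rijke. Sequential colimits in homotopy type theory. In \emph{Proceedings of LICS}, 845--858, 2020.
\bibitem{stasheff} J.~D.~Stasheff. Homotopy associativity of $H$-spaces, I. \emph{Transactions of the American Mathematical Society} 108, 1963.
\bibitem{sterling} J.~Sterling. Reflexive graph lenses in univalent foundations. arXiv:2404.07854, 2024.
\bibitem{hott} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.
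\bibitem{warn} D.~W\"arn. Path spaces of pushouts. arXiv:2402.12339, 2024.
\end{thebibliography}

\end{document}
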